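# Convergence of Products of GUE Evolutions to Haar Measure on SU(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of two evolutions under independent GUE Hamiltonians, each run for a suitable constant time, is known to imitate a Haar random $N\times N$ unitary for up to $N^{\Omega(1)}$ queries. We remove the restriction on the number of queries by determining the total variation distance to Haar measure, for any fixed number of evolutions and any fixed times. For two evolutions at these special times, the distance converges to an explicit constant that is positive but smaller than $0.0011$. For three, it is asymptotic to an explicit constant over $N$. The main tool is a square-root bound on all irreducible characters of $\mathsf{SU}(N)$, with a summable error factor, at elements whose trace is small and whose spectrum is moderately close to uniform. To our knowledge, this is the first character bound on $\mathsf{SU}(N)$ that reaches the critical exponent $1/2$ in this regime.

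## 1 Introduction

Generating a uniformly random element of a compact group is a basic task in probability and quantum information. A natural method is to multiply independent random steps. On the classical groups, sharp mixing times are known for random rotations (Rosenthal, 1994; Hough and Jiang, 2017) and for Brownian motion (Méliot, 2014). These times all diverge with the rank.

Steps with momentum behave differently. One draws a Gaussian velocity and follows the geodesic for a fixed time, which is Hamiltonian Monte Carlo (Duane et al., 1987) with zero potential. On $\mathsf{SU}(N)$ such a step is an evolution $e^{itH}$, with $H$ drawn from the Gaussian unitary ensemble (GUE). Its normalized trace oscillates in $t$ and vanishes at certain constant times. Chen et al. (2024) showed that the product of two evolutions at such a time cannot be distinguished from a Haar unitary with fewer than $N^{\Omega(1)}$ quantum queries. Their result does not say whether the two laws are close.

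Questions of this type are usually answered with character bounds. The strongest ones for compact Lie groups are due to Avni et al. (2026). They are sharp when the trace is large, and very strong when the traces of several powers are small. A GUE evolution falls between these cases: its trace is bounded, but the trace of its square has order $N$. Characters can then be as large as the square root of their degree, which is exactly the borderline for two steps. Appendix B gives a detailed comparison.

This paper treats that borderline case.

### 1.1 Overview of the results

We make three contributions.

1. We find the asymptotic total variation distance to Haar measure for every fixed product of GUE evolutions. This settles the behavior of the two-step ensemble of Chen et al. against arbitrarily many queries.
2. We prove a square-root character bound, uniform over all irreducible representations, under an explicit condition on the spectrum.
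3. For two conjugation-invariant steps satisfying that condition, we show that the limiting distance to Haar measure equals the distance between two explicit Gaussian sequences.

To state the results, let $H$ be $N^{-1/2}$ times a standard Gaussian vector in the space of traceless Hermitian matrices, with inner product $\operatorname{tr}(AB)$. This is the traceless part of a GUE matrix with limiting spectrum $[-2,2]$. Removing the trace changes $e^{itH}$ only by a global phase. The sampler is the following.

> **Algorithm 1 (Geodesic sampler on $\mathsf{SU}(N)$).**
> *Parameters:* times $t_1,\dots,t_k>0$.
> *Initialization:* $g_0=I$.
> *For* $j=1,\dots,k$: draw an independent copy $H_j$ of $H$ and set $g_j=g_{j-1}e^{it_jH_j}$.
> *Output:* $g_k$.

Write $\nu_N$ for the law of $g_k$ and $\nu_*$ for Haar measure. Call $t>0$ **resonant** if $J_1(2t)=0$, where $J_1$ is the Bessel function. All limits are taken as $N\to\infty$.

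**Theorem 1 (Distance to Haar measure, informal version).** Suppose that exactly $r$ of the times are resonant. Then $\|\nu_N-\nu_*\|_{\rm TV}$ tends to $1$ if $r\le1$, tends to a constant in $(0,0.0011)$ if $r=2$, and is asymptotic to a positive constant times $N^{2-r}$ if $r\ge3$. Thm. 11 gives the constants.

**Theorem 2 (Square-root character bound, informal version).** If $g$ is a typical evolution at a resonant time, then every irreducible character satisfies
$$|\chi_\lambda(g)|^2\le\omega(\lambda)\,\chi_\lambda(I),$$
where $\omega$ is summable and does not depend on $N$. See Thm. 9.

## 2 Preliminaries

### 2.1 Characters and diagonal hooks

Put $M=\lceil N/2\rceil$. The irreducible characters $\chi_\lambda$ of $\mathsf{SU}(N)$ are indexed by integer vectors $\lambda_1\ge\dots\ge\lambda_N$ with $\lambda_M=0$. We identify $\lambda$ with the pair of partitions
$$\alpha=(\lambda_1,\dots,\lambda_{M-1}),\qquad \beta=(-\lambda_N,\dots,-\lambda_{M+1}).$$
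Each has at most $N/2$ rows. Write $|\lambda|=|\alpha|+|\beta|$ and $d_\lambda=\chi_\lambda(I)$.

A Young diagram is the disjoint union of the hooks based at its diagonal boxes. Such a hook has an arm $a\ge0$, a leg $b\ge0$ and a length $\ell=a+b+1$. The **hooks of $\lambda$** are the diagonal hooks of $\alpha$ together with those of $\beta$.

For a conjugation-invariant probability measure $\mu$, put $\hat\mu(\lambda)=\int\chi_\lambda\,d\mu$. By Schur's lemma, $\hat\mu(\lambda)/d_\lambda$ is multiplicative under convolution. It has modulus at most $1$. If $\sum_\lambda|\hat\mu(\lambda)|^2<\infty$, then $\mu$ has the density $\sum_\lambda\hat\mu(\lambda)\overline{\chi_\lambda}\in L^2(\nu_*)$. This is the Fourier method of Diaconis and Shahshahani (1981). We normalize total variation to be half the $L^1$ distance.

### 2.2 Characters as polynomials in traces

Let $p_j=\operatorname{tr}g^j$. Regard the Schur function $s_\alpha$ as a polynomial in the $p_j$, and give $p_j$ and $\bar p_j$ weight $j$. We use two known facts.

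The first is the formula of Koike (1989):
$$\chi_\lambda(g)=\sum_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}(g)\,s_{\beta/\zeta'}(g^{-1}),$$
where $\zeta'$ is the transpose of $\zeta$. Let $\partial_j,\bar\partial_j$ be the derivatives in $p_j,\bar p_j$. By the dual Cauchy identity and $p_j^\perp=j\partial_j$ (Macdonald, 1995, I.4–I.5), the formula says that $\chi_\lambda$ is the polynomial
$$X_\lambda=\exp\Big(-\sum_j j\,\partial_j\bar\partial_j\Big)\big(s_\alpha(p)\,s_\beta(\bar p)\big).\tag{1}$$
This polynomial does not depend on $N$.

For the second fact, let $Q_0$ be the law of independent circular complex Gaussians $p_j$ with $\mathbb E|p_j|^2=j$. Every polynomial of weight less than $N$ has the same mean under $\nu_*$ as under $Q_0$. On $\mathsf U(N)$ this is due to Diaconis and Shahshahani (1994) and Diaconis and Evans (2001). It passes to $\mathsf{SU}(N)$ because a monomial with equal weights in $p$ and $\bar p$ is invariant under phases, and any other monomial of weight less than $N$ averages to zero over the center.

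### 2.3 Resonant times

Let $m(t)=J_1(2t)/t$, the characteristic function of the semicircle law.

**Lemma 3 (Bessel estimates).** If $\tau$ is resonant, then
$$0<|m(2\tau)|\le0.046,\qquad |m(j\tau)|\le0.215\,j^{-3/2}\quad(j\ge2).$$

**Lemma 4 (Traces of one evolution).** Uniformly for bounded $t$,
$$\mathbb E\operatorname{tr}e^{itH}=Nm(t)+O(1).$$
For fixed $j$ and $k$ and bounded times, $\operatorname{tr}g_k^j-\mathbb E\operatorname{tr}g_k^j$ is sub-Gaussian with a constant independent of $N$.

### 2.4 Assumption on the spectrum

Fix $\delta=10^{-4}$ and $\rho_0=1-\delta$.

**Assumption 1 ($K$-flatness).** An element $g\in\mathsf{SU}(N)$ is $K$-flat if $|\operatorname{tr}g|\le K\sqrt N$,
$$\sum_{j\ge2}\frac{|\operatorname{tr}g^j|}{j}\rho^j\le0.03N(\rho^2+\rho^4)\quad\text{for }0\le\rho\le\rho_0,$$
and
$$\sum_{j\ge1}|\operatorname{tr}g^j|\rho_0^j\le N/2 .$$

This allows $\operatorname{tr}g^j$ to have order $N$ for every fixed $j\ge2$. The constants are sufficient for our purpose, and we do not claim that they are optimal.

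**Lemma 5 (Resonant evolutions are flat).** Let $\tau$ be resonant and $t=\tau+O(N^{-1/2})$. For some constant $K$, the matrix $e^{itH}$ is $K$-flat with probability $1-O(e^{-cN})$.

Lemmas 3–5 are proved in Appendix C.

## 3 A square-root bound for characters

We bound a character from above, and its degree from below, by products over the same hooks. It then remains to compare two functions of one integer. This overall plan follows Avni et al. (2026), who use it for degrees up to $2^{cN^2}$. We need it for all degrees and without loss in the exponent. Proofs are in Appendix D.

### 3.1 Upper bound for the character

Define
$$V(\rho)=K\sqrt N\rho+0.03N(\rho^2+\rho^4)+3\delta N\log^+\frac{\delta}{1-\rho},$$
$$A(x)=\inf_{0<\rho<1}\rho^{-x}e^{V(\rho)},\qquad B(\ell)=2\min(\ell,N)^2A(\ell/2)^2 .$$

**Lemma 6.** If $g$ is $K$-flat, then $|\chi_\lambda(g)|\le\prod_{\text{hooks of }\lambda}B(\ell)$.

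The function $V$ bounds $\big|\log|\det(I-\zeta g)|\big|$ on the circle $|\zeta|=\rho$. For small $\rho$ it behaves like $N\rho^2$, because the trace is small. A short hook therefore contributes roughly $(N/\ell)^{\ell/2}$.

### 3.2 Lower bound for the degree

**Lemma 7.** For $N\ge100$, we have $d_\lambda\ge\prod_{\text{hooks of }\lambda}D(\ell)$, where
$$D(\ell)=\max\big\{1,\ e^{-1}(1+0.42N/\ell)^\ell,\ (\ell/N)^{N/10}\big\}.$$
In particular, for $n\in\{1,2,3\}$, if $|\lambda|\ge n$ then $d_\lambda\ge cN^n$.

Here a short hook contributes roughly $(N/\ell)^\ell$. The powers of $N/\ell$ in $B^2$ and $D$ agree, so the comparison is decided by the constants.

### 3.3 Comparison of the two bounds

**Lemma 8.** There are $C_K$ and $N_K$ such that $B(\ell)^2\le C_K\ell^{-4}D(\ell)$ for all $\ell\ge1$ and $N\ge N_K$.

**Theorem 9 (Square-root character bound).** Let $\omega(\lambda)=\prod_{\text{hooks of }\lambda}C_K\ell^{-4}$. If $N\ge N_K$ and $g$ is $K$-flat, then
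$$|\chi_\lambda(g)|^2\le\omega(\lambda)\,d_\lambda\qquad\text{for every }\lambda .$$
Moreover, for each $q\ge1$, the sum of $\omega(\lambda)^q$ over all pairs of partitions is finite.

The exponent cannot be improved. The symmetric square has degree $N(N+1)/2$. Its character at a typical resonant evolution is asymptotic to $Nm(2\tau)/2$.

## 4 Distance to Haar measure after two steps

For two flat steps, Thm. 9 dominates the Fourier coefficients by a square-summable sequence that does not depend on $N$. We can therefore pass to the limit one coefficient at a time.

Given $x,y,x',y'\in\mathbb C$ with $|y|,|y'|\le1$, put
$$\theta=yy',\qquad \mu_{2i+1}=(2i+1)\,xx'\theta^i,\qquad \mu_{2i}=i\,(x^2y'+x'^2y)\,\theta^{i-1}.$$
Let $Q$ be the law of independent complex Gaussians $(p_j)_{j\ge1}$ with
$$\mathbb Ep_j=\mu_j,\qquad \mathbb E|p_j-\mu_j|^2=j,\qquad \mathbb E(p_j-\mu_j)^2=j\theta^j.\tag{2}$$

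**Theorem 10 (Two flat steps).** Let $g,g'\in\mathsf{SU}(N)$ be independent and conjugation-invariant. Suppose that each is $K$-flat with probability tending to $1$, and that
$$\Big(\frac{\operatorname{tr}g}{\sqrt N},\frac{\operatorname{tr}g^2}{N},\frac{\operatorname{tr}g'}{\sqrt N},\frac{\operatorname{tr}g'^2}{N}\Big)\to(x,y,x',y')\quad\text{in probability.}$$
Then $(\operatorname{tr}(gg')^j)_{j\ge1}$ converges in law to $Q$, and
$$\|\operatorname{Law}(gg')-\nu_*\|_{\rm TV}\to\|Q-Q_0\|_{\rm TV}<1 .$$

The proof is in Appendix E. The theorem applies in particular to uniform elements of two fixed flat conjugacy classes. It shows that the traces of the first few powers detect essentially all of the difference from Haar measure. The limit is zero exactly when $xx'=yy'=x^2y'+x'^2y=0$.

## 5 Distance to Haar measure for GUE evolutions

### 5.1 Asymptotics in total variation

Fix $t_1,\dots,t_k>0$, of which $r$ are resonant, and put
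$$\theta=\prod_{t_j\text{ resonant}}m(2t_j)\prod_{t_j\text{ not resonant}}m(t_j)^2 .$$
By Lemma 3, $\theta\ne0$.

**Theorem 11 (Distance to Haar measure).**

1. If $r\le1$, then $\|\nu_N-\nu_*\|_{\rm TV}\to1$.
2. If $r=2$, then $\|\nu_N-\nu_*\|_{\rm TV}\to\Delta(\theta)\in(0,0.0011)$, where
$$\Delta(\theta)=\Big\|\bigotimes_{j\ge1}\mathcal N\big(0,\operatorname{diag}(1+\theta^j,1-\theta^j)\big)-\bigotimes_{j\ge1}\mathcal N(0,I_2)\Big\|_{\rm TV}.$$
3. If $r\ge3$, then
$$N^{r-2}\|\nu_N-\nu_*\|_{\rm TV}\to\begin{cases}|\theta|/\sqrt{2\pi},&r\text{ odd},\\ |\theta|/\pi,&r\text{ even}.\end{cases}$$

**Remark (Precision of the times).** Take two steps with times $\tau+\xi/\sqrt N$ and $\tau'+\xi'/\sqrt N$, where $\tau,\tau'$ are resonant. By Lemmas 4 and 5, Thm. 10 applies with
$$(x,y,x',y')=\big(m'(\tau)\xi,\ m(2\tau),\ m'(\tau')\xi',\ m(2\tau')\big).$$
This gives the limiting distance throughout a window of width $N^{-1/2}$.

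### 5.2 Consequences for unitary designs

The outcome of any experiment on a unitary $g$ is a randomized function of $g$. Its advantage in distinguishing $\nu_N$ from $\nu_*$ is thus at most their total variation distance, however many adaptive queries it makes. For large $N$ this advantage is below $0.0011$ with two resonant evolutions, and it is $O(1/N)$ with three.

A few more steps give a pointwise bound. Let $\tilde\nu_N$ be the law of $g_k$ when each resonant step is conditioned to be $K$-flat, with $K$ from Lemma 5. Then $\|\tilde\nu_N-\nu_N\|_{\rm TV}=O(e^{-cN})$.

**Corollary 12 (Relative error at all orders).** If $r\ge5$, then
$$\Big\|\frac{d\tilde\nu_N}{d\nu_*}-1\Big\|_\infty=O(N^{4-r}).$$
Hence $\tilde\nu_N$ is a unitary $T$-design with relative error $O(N^{4-r})$, simultaneously for all $T$.

Thm. 11 and Cor. 12 are proved in Appendix F.

## 6 An explicit example

Take every time equal to the first resonant time $\tau=1.9158\ldots$, for which $m(2\tau)\approx0.0453$. One evolution is at distance $1-o(1)$ from Haar measure. For two evolutions, $\theta\approx0.00205$. Appendix F shows that $\big|\Delta(\theta)-|\theta|/\pi\big|\le\theta^2$, so the limiting distance is about $6.5\times10^{-4}$. For three evolutions the distance is about $3.7\times10^{-5}/N$. These values come from evaluating the formulas above.

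## Appendix A. Notation and dependence of results

| Notation | Location | Meaning |
|---|---|---|
| $\nu_N,\ \nu_*$ | Sec. 1.1 | law of the output, Haar measure |
| $\lambda=(\alpha,\beta),\ d_\lambda$ | Sec. 2.1 | label and degree of a character |
| $a,\ b,\ \ell$ | Sec. 2.1 | arm, leg and length of a diagonal hook |
| $X_\lambda,\ Q_0$ | Sec. 2.2 | character polynomial, Gaussian limit of Haar traces |
| $m(t)$ | Sec. 2.3 | $J_1(2t)/t$ |
| $V,\ A,\ B,\ D,\ \omega$ | Sec. 3 | functions in the character bound |
| $Q$ | Eq. (2) | Gaussian limit of traces after two steps |

Lemmas 6–8 give Thm. 9, which gives Thm. 10. These two theorems and Lemmas 3–5 give Thm. 11 and Cor. 12.

## Appendix B. Further discussion of related work

### B.1 Character bounds

For symmetric groups, Fomin and Lulov (1995) proved a square-root bound at fixed-point-free involutions. Larsen and Shalev (2008) treated general permutations. Thm. 9 is a unitary counterpart of the first result.

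On the compact classical groups, Theorem 1.3 of Avni et al. (2026) gives the optimal exponent when $|\operatorname{tr}g|>N^{1-c}$. For flat elements it gives $|\chi_\lambda(g)|\le d_\lambda^{1-c'}$, with an unspecified $c'>0$. Their Theorem 1.5 gives $|\chi_\lambda(g)|\le d_\lambda^{\epsilon}$ when the traces of sufficiently many powers are below a small power of $N$. They also observe that the symmetric square can force an exponent of at least $1/2$ at traceless elements.

Their first bound already implies that some bounded number of resonant steps suffices. Applying their second bound to a product of two steps, and their first to a third step, should also give convergence for $r\ge3$ without the sharp rate. The two-step limit needs more, since even the bound $d_\lambda^{1/2+\epsilon}$ would not make the Fourier series converge.

The balanced labeling $(\alpha,\beta)$, the reduction to hooks through a Giambelli-type determinant, and the comparison of $d_\lambda$ with a product over diagonal hooks all appear in their work. What we add are the quantitative estimates of Lemmas 6–8, which hold for all degrees.

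### B.2 Designs from Hamiltonian evolution

Cotler et al. (2017) studied a single GUE evolution, which approaches a design at times that grow with $N$. The use of two evolutions at a zero of $J_1$ is due to Chen et al. (2024). For a restricted number of queries their error bound tends to zero, so it is not superseded by Thm. 11(2).

Zhou et al. (2026) study designs produced by fixed Hamiltonians and random times. Scholin et al. (2026) prove total variation convergence for long products of conjugated evolutions. Gaussian fluctuations of finitely many traces belong to the theory of second order freeness (Mingo et al., 2007). The new content of Thm. 10 is that these traces determine the full total variation distance.

## Appendix C. Proofs for Sec. 2

**Proof of Lemma 3.** For $x>1$ we have $J_1(x)^2\le(2/\pi)(x^2-1)^{-1/2}$ (Watson, 1944, §13.74). Hence
$$|m(x/2)|\le1.603\,x^{-3/2}\qquad(x\ge7.66).$$
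The positive zeros of $J_1$ are $x_1=3.8317\ldots$, $x_2=7.0155\ldots$, and so on. Taking $x=2j\tau\ge3.83j$ gives the second claim.

If $2\tau\ge x_2$, the same estimate gives $|m(2\tau)|\le0.031$. If $2\tau=x_1$, the tabulated value $J_1(2x_1)=0.173\ldots$ gives $|m(2\tau)|\le0.046$.

It remains to prove that $m(2\tau)\neq0$. The function $\sqrt xJ_1(x)$ solves $y''+(1-\frac3{4x^2})y=0$, so Sturm comparison gives $x_{n+1}-x_n>\pi$. Also $x_n-n\pi\to\pi/4$ and $x_1-\pi>\pi/5$. Thus every $x_n$ lies in $(\pi/5,\pi/4)$ modulo $\pi$. Every $2x_n$ then lies in $(2\pi/5,\pi/2)$ modulo $\pi$, so it is not a zero. ∎

**Proof of Lemma 4.** A full GUE matrix is $G=H+(\xi/N)I$, where $\xi$ is an independent standard Gaussian. Haagerup and Thorbjørnsen (2003) prove that
$$\mathbb E\operatorname{tr}e^{itG}=Ne^{-t^2/(2N)}\sum_{q\ge0}\frac{(-t^2)^q}{q!\,(q+1)!}\prod_{i=1}^q\Big(1-\frac iN\Big).$$
The product is within $q^2/N$ of $1$, and the series without it sums to $m(t)$. The left side equals $e^{-t^2/(2N^2)}\mathbb E\operatorname{tr}e^{itH}$. This proves the first claim.

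For Hermitian $S,S'$ we have $\|e^{iS}-e^{iS'}\|_F\le\|S-S'\|_F$. Also $|\operatorname{tr}Y|\le\sqrt N\|Y\|_F$ for any $Y$. So $\operatorname{tr}g_k^j$ is a $j(\sum_it_i^2)^{1/2}$-Lipschitz function of the standard Gaussian vector $(\sqrt NH_i)_{i\le k}$. Gaussian concentration gives the second claim. ∎

**Proof of Lemma 5.** Let $g=e^{itH}$. Since $m(t)=O(N^{-1/2})$, Lemma 4 gives $|\operatorname{tr}g|\le K\sqrt N$ with probability $1-O(e^{-cN})$, for a suitable $K$. With the same probability,
$$\sum_{j\ge2}\big|\operatorname{tr}g^j-Nm(j\tau)\big|\rho_0^{\,j-2}\le10^{-4}N .$$
To see this, bound each difference by $2N$ when $j$ exceeds a large constant, and apply Lemma 4 to the finitely many other terms.

By Lemma 3, the bound $\sum_{j\ge4}j^{-5/2}\le0.102$, and $2\rho^3\le\rho^2+\rho^4$,
$$\sum_{j\ge2}\frac{|m(j\tau)|}{j}\rho^j\le0.023\rho^2+0.0138\rho^3+0.022\rho^4\le0.0299\rho^2+0.0289\rho^4 .$$
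Also $\sum_{j\ge2}|m(j\tau)|\le0.35$. The two remaining conditions of Assumption 1 follow for large $N$. ∎

## Appendix D. Proofs for Sec. 3

### D.1 Proof of Lemma 6

**The characteristic polynomial.** We first show that
$$\big|\log|\det(I-\zeta g)|\big|\le V(\rho)\qquad(|\zeta|=\rho<1).\tag{3}$$
For $\rho\le\rho_0$, expand the logarithm and use flatness.

For $\rho\ge\rho_0$, fix $\arg\zeta$ and let $w_1,\dots,w_N$ be the eigenvalues of $e^{i\arg\zeta}g$. Let $P_\rho(w)=(1-\rho^2)/|1-\rho w|^2$ be the Poisson kernel. Then
$$\partial_\rho\log|\det(I-\zeta g)|=\frac1{2\rho}\Big(N-\sum_iP_\rho(w_i)\Big).$$
The last condition of flatness gives $\sum_iP_{\rho_0}(w_i)\le2N$.

From $|1-\rho w|^2=(1-\rho)^2+\rho|1-w|^2$ we obtain $|1-\rho w|\ge\frac{1-\rho}{\delta}|1-\rho_0w|$. Hence $P_\rho\le\frac{2\delta}{1-\rho}P_{\rho_0}$, and the derivative has modulus at most $3\delta N/(1-\rho)$. Integrating from $\rho_0$ proves (3).

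**Hook characters.** Let $h_n$ and $e_n$ be the complete and elementary symmetric polynomials in the eigenvalues of $g$. Their generating functions are $\det(I-\zeta g)^{-1}$ and $\det(I+\zeta g)$. By (3) and Cauchy's estimate,
$$|h_n|\le A(n),\qquad |e_n|\le A(n).$$
Unitarity gives $|e_{N-n}|=|e_n|$. The function $\log A$ is concave and nondecreasing on $[0,\infty)$, being an infimum of increasing affine functions.

Write $(a|b)$ for the partition $(a+1,1^b)$. Pieri's rule gives
$$s_{(a|b)}=\sum_{i=0}^b(-1)^ih_{a+1+i}\,e_{b-i}=\sum_{i=0}^a(-1)^ih_{a-i}\,e_{b+1+i}.$$
Use the first sum if $a\ge b$, and the second otherwise. There are at most $b+1$ terms. By concavity, each has modulus at most $A(a+\frac12)A(b+\frac12)$.

For $s_{(a|N-1-b)}$, use the second sum. Only the terms with $i\le b$ are nonzero, and $|e_{N-b+i}|=|e_{b-i}|\le A(b)$. Therefore, for $a\ge0$ and $0\le b\le N-1$,
$$|s_{(a|b)}|,\ |s_{(a|N-1-b)}|\le(b+1)\,A(a+\tfrac12)\,A(b+\tfrac12).\tag{4}$$

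**Reduction to hooks.** Let $z_i$ be the eigenvalues of $g$, and put $v_l=(z_i^l)_{i\le N}$. Let
$$W=\{0,\dots,N-1\},\qquad S=\{\lambda_i+N-i:1\le i\le N\}.$$
Suppose first that the $z_i$ are distinct. Weyl's formula reads $\chi_\lambda(g)=\pm\det(v_l)_{l\in S}/\det(v_l)_{l\in W}$. Expanding $v_l=\sum_{q\in W}T(l,q)v_q$, we get
$$\chi_\lambda(g)=\pm\det\big(T(l,q)\big)_{l\in S\setminus W,\ q\in W\setminus S}.$$
By Cramer's rule, $T(l,q)$ is, up to sign, the character with exponent set $(W\setminus\{q\})\cup\{l\}$. The displayed identity is thus an identity between characters, and it extends to all $g$ by continuity.

The set $S\setminus W$ consists of the numbers $N+a$ for the arms of $\alpha$ and $-1-a$ for the arms of $\beta$. The set $W\setminus S$ consists of the numbers $N-1-b$ for the legs of $\alpha$ and $b$ for the legs of $\beta$. The reflection $l\mapsto N-1-l$ preserves the moduli of the determinants. Consequently
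$$|T(N+a,N-1-b)|=|T(-1-a,b)|=|s_{(a|b)}|,$$
$$|T(N+a,b)|=|T(-1-a,N-1-b)|=|s_{(a|N-1-b)}|.$$
So (4) bounds every entry.

Let $R_\alpha$ and $R_\beta$ be the numbers of diagonal hooks. The legs of a partition are distinct nonnegative integers, so
$$(R_\alpha+R_\beta)!\le2^{R_\alpha+R_\beta}R_\alpha!\,R_\beta!\le\prod_{\text{hooks}}2(b+1).$$
Expanding the determinant gives
$$|\chi_\lambda(g)|\le\prod_{\text{hooks}}2(b+1)^2A(a+\tfrac12)A(b+\tfrac12).$$
Finally, $b+1\le\min(\ell,N)$, and concavity gives $A(a+\frac12)A(b+\frac12)\le A(\ell/2)^2$. ∎

### D.2 Proof of Lemma 7

**A factor for each box.** For a box of $\alpha$ or $\beta$, let $L$ be its hook length and $u$ the number of boxes to its right. Put $n=N/2-1$. We claim that
$$d_\lambda\ge\prod_{\text{boxes of }\alpha\text{ and }\beta}\Big(1+\frac{n}{L+u+1}\Big).\tag{5}$$

Start from Weyl's formula
$$d_\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).$$
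The pairs with $j\le M$ give the degree of $\alpha$ for $\mathsf U(M)$. The pairs with $i\ge M$ give the degree of $\beta$ for $\mathsf U(N+1-M)$. For the pairs with $i<M<j$, we separate $\alpha$ from $\beta$ using
$$1+x+y\ge\sqrt{(1+2x)(1+2y)}.$$

Row $i$ of $\alpha$ receives from these last pairs the factor
$$\prod_{j=M+1}^N\Big(1+\frac{2\alpha_i}{j-i}\Big)^{1/2}=\prod_{v=1}^{2\alpha_i}\Big(\frac{N-i+v}{M-i+v}\Big)^{1/2}\ge\prod_{u=0}^{\alpha_i-1}\Big(1+\frac{N-M}{M-i+2u+2}\Big).$$
By the hook-content formula, the degree of $\alpha$ for $\mathsf U(M)$ is the product over its boxes of $E/L$. Here $E=M-i+1+u$ for a box in row $i$. Since $\alpha$ has fewer than $M$ rows, $E\ge L$. Each box therefore contributes at least
$$\frac EL\Big(1+\frac{N-M}{E+u+1}\Big)\ge1+\frac{N-M}{L+u+1}.$$
The same argument applies to $\beta$, with $M-1$ in place of $N-M$. Both numbers are at least $n$, which proves (5).

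**A factor for each hook.** Fix a diagonal hook with arm $a$ and leg $b$. The box $i$ steps to the right of its corner has $u=a-i$ and $L\le\ell-i$. The box $i$ steps below its corner has $u\le a$ and $L\le\ell-i$. Summing over the hook,
$$\sum(L+u+1)\le\ell^2+\ell+ab-\frac{b(b+1)}2\le\ell^2+\ell+\Big(\ell b-\frac32b^2\Big)\le\frac76\,\ell(\ell+1).$$
The function $x\mapsto\log(1+n/x)$ is convex and decreasing. By Jensen's inequality, the hook contributes to (5) at least
$$\Big(1+\frac{6n}{7(\ell+1)}\Big)^\ell\ge e^{-1}\Big(1+\frac{6n}{7\ell}\Big)^\ell\ge e^{-1}\Big(1+\frac{0.42N}{\ell}\Big)^\ell .$$

Its contribution is also at least $1$, so the third term of $D$ matters only when $\ell\ge N$. In that case, keep only the boxes in the row of the corner. They satisfy $L+u+1\le2u+N$, and there are $a+1\ge\ell-N/2$ of them. The logarithm of their contribution is at least
$$\frac n2\sum_{u=0}^a\frac1{2u+N}\ge\frac n4\log\frac{2a+2+N}{N}\ge\frac N{10}\log\frac\ell N .$$

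For the last assertion, $(1+0.42N/\ell)^\ell$ increases with $\ell$, so $D(\ell)\ge cN^{\min(\ell,3)}$. Apply this to at most three hooks, and use $D\ge1$ for the others. ∎

### D.3 Proofs of Lemma 8 and Thm. 9

**Proof of Lemma 8.** Put $\kappa=\ell/N$. For every $\rho\in(0,1)$,
$$B(\ell)^2\le4\min(\ell,N)^4\rho^{-2\ell}e^{4V(\rho)}.$$

*Case 1: $\kappa\le0.3$.* Choose $v\in(0,0.9)$ with $\kappa=0.12v(1+2v)$. Put $\rho=\sqrt v<\rho_0$ and $w=1+2v$. Then
$$4V(\rho)\le12K\sqrt\ell+\ell\Big(\frac12+\frac1{2w}\Big),\qquad 1+\frac{0.42}{\kappa}=\frac{v+3.5/w}{v}.$$
It follows that
$$\frac{B(\ell)^2}{D(\ell)}\le4e\,\ell^4e^{12K\sqrt\ell}\Big(\frac{e^{1/2+1/(2w)}}{v+3.5/w}\Big)^\ell .$$
Since $e^x\le1+1.3x$ on $[0,\frac12]$, the numerator in the last factor is at most $1.649+1.072/w$. Moreover,
$$0.98\Big(v+\frac{3.5}w\Big)-\Big(1.649+\frac{1.072}w\Big)=0.49w+\frac{2.358}w-2.139>0,$$
because $2\sqrt{0.49\cdot2.358}>2.149$. Hence
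$$B(\ell)^2/D(\ell)\le4e\,\ell^4e^{12K\sqrt\ell}\,0.98^\ell\le C_K\ell^{-4}.$$

*Case 2: $\kappa>0.3$.* Choose $\rho=1-\delta/\max(1,\kappa)$. Then $-2\ell\log\rho\le4\delta N$, and
$$\log B(\ell)^2\le\log(4N^4)+4K\sqrt N+0.2404N+0.0012N\log^+\kappa .$$
We have two lower bounds for $D$:
$$\log D(\ell)\ge0.3N\log2.4-1\ge0.262N-1,\qquad \log D(\ell)\ge0.1N\log^+\kappa .$$
Average them with weights $0.95$ and $0.05$. For $N\ge N_K$ this gives
$$\log\big(B(\ell)^2/D(\ell)\big)\le-0.008N-0.003N\log^+\kappa .$$
After increasing $N_K$, the right side is at most $-4\log N-4\log^+\kappa\le-4\log\ell$. ∎

**Proof of Thm. 9.** The inequality follows from Lemmas 6–8. A partition is determined by the shapes of its diagonal hooks, and these shapes are distinct. There are $\ell$ shapes of length $\ell$. Therefore
$$\sum_\lambda\omega(\lambda)^q\le\prod_{\ell\ge1}\big(1+C_K^q\ell^{-4q}\big)^{2\ell}<\infty .\qquad∎$$

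## Appendix E. Proof of Thm. 10

Condition $g$ and $g'$ on being flat. This changes the law of $gg'$ by $o(1)$ in total variation. Call the resulting law $\nu$. By Thm. 9,
$$|\hat\nu(\lambda)|=\frac{|\mathbb E\chi_\lambda(g)\,\mathbb E\chi_\lambda(g')|}{d_\lambda}\le\omega(\lambda).\tag{6}$$

**Limit of each coefficient.** Write $s_\alpha(x,y)$ for the value of $s_\alpha$ at $p_1=x$, $p_2=y$, and $p_j=0$ for $j\ge3$. Put $\eta_\alpha=s_\alpha(1,0)$. This equals $f^\alpha/|\alpha|!$, where $f^\alpha$ is the degree of the character $\psi^\alpha$ of the symmetric group.

Fix $\lambda$. By (1), $\chi_\lambda$ equals $s_\alpha(p)s_\beta(\bar p)$ plus terms of lower weight. Setting every $p_j=N$ gives
$$d_\lambda=(\eta_\alpha\eta_\beta+o(1))N^{|\lambda|}.$$
At a flat element, $p_1=O(\sqrt N)$ and $|p_j|\le N$. So only the monomials of top weight in $p_1,p_2,\bar p_1,\bar p_2$ can have order $N^{|\lambda|/2}$. Bounded convergence gives
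$$N^{-|\lambda|/2}\,\mathbb E\chi_\lambda(g)\to s_\alpha(x,y)\,\overline{s_\beta(x,y)}.$$
Consequently
$$\hat\nu(\lambda)\to c_\alpha\overline{c_\beta},\qquad c_\alpha=\frac{s_\alpha(x,y)\,s_\alpha(x',y')}{\eta_\alpha}.\tag{7}$$

**A generating function.** For $\sigma\in S_n$ with $\sigma^2=1$, let $w(\sigma)=x^iy^j$, where $\sigma$ has $i$ fixed points and $j$ transpositions. Put $w(\sigma)=0$ for other permutations. Define $w'$ in the same way from $x',y'$.

We use three standard identities. The first two are
$$s_\alpha(x,y)=\frac1{n!}\sum_\sigma w(\sigma)\psi^\alpha(\sigma),\qquad p_\sigma=\sum_\alpha\psi^\alpha(\sigma)s_\alpha,$$
where $p_\sigma$ is the product of power sums over the cycles of $\sigma$. The third is Frobenius's formula for class functions,
$$\sum_{\sigma,\sigma'}w(\sigma)w'(\sigma')\psi^\alpha(\sigma\sigma')=\frac1{f^\alpha}\sum_\sigma w(\sigma)\psi^\alpha(\sigma)\sum_{\sigma'}w'(\sigma')\psi^\alpha(\sigma').$$
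Together they give the formal identity
$$\Theta(p):=\sum_\alpha c_\alpha s_\alpha(p)=\sum_{n\ge0}\frac1{n!}\sum_{\sigma,\sigma'\in S_n}w(\sigma)w'(\sigma')\,p_{\sigma\sigma'} .$$

The transpositions of $\sigma$ and $\sigma'$ form a graph whose components are alternating cycles and paths. The labeled components are as follows.

- There are $(2j-1)!$ cycles on $2j$ points. Each has weight $\theta^jp_j^2$.
- There are $(2i+1)!$ paths on $2i+1$ points. Each has weight $xx'\theta^ip_{2i+1}$.
- There are two types of paths on $2i$ points, with $(2i)!/2$ of each type. Their weights are $x^2y'\theta^{i-1}p_{2i}$ and $x'^2y\theta^{i-1}p_{2i}$.

The exponential formula yields
$$\Theta(p)=\exp\sum_{j\ge1}\Big(\frac{\mu_jp_j}{j}+\frac{\theta^jp_j^2}{2j}\Big).$$
Schur functions are orthonormal for the Hall pairing, in which $p_j$ acts as $j\partial_j$. Hence
$$c_\alpha=e^{\mathcal D}s_\alpha\big|_{p=0},\qquad \mathcal D=\sum_j\Big(\mu_j\partial_j+\frac{j\theta^j}{2}\partial_j^2\Big).$$

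By (2), the $Q$-mean of a polynomial $X$ is
$$\exp\Big(\mathcal D+\overline{\mathcal D}+\sum_jj\,\partial_j\bar\partial_j\Big)X\,\Big|_{p=\bar p=0}.$$
For $X=X_\lambda$, the mixed derivatives cancel those in (1). We conclude that
$$\mathbb E_QX_\lambda=c_\alpha\overline{c_\beta}.\tag{8}$$

**Passage to total variation.** By Sec. 2.2 and the orthogonality of characters, the $X_\lambda$ are orthonormal in $L^2(Q_0)$. By (1) they span all polynomials. By (6) and (7), the series
$$F=\sum_\lambda c_\alpha\overline{c_\beta}\,\overline{X_\lambda}$$
converges in $L^2(Q_0)$.

By (8), the measures $FQ_0$ and $Q$ have the same moments. Their finite-dimensional marginals have all exponential moments, so the two measures are equal. In particular $Q\ll Q_0$, and $\|Q-Q_0\|_{\rm TV}<1$.

Let $f_N=\sum_\lambda\hat\nu(\lambda)\overline{\chi_\lambda}$ be the density of $\nu$. Truncate $f_N$ and $F$ to the terms with $|\lambda|\le n$. By (6), both truncation errors in $L^2$ are at most
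$$\Big(\sum_{|\lambda|>n}\omega(\lambda)^2\Big)^{1/2}.$$
This tends to zero as $n\to\infty$, uniformly in $N$.

For fixed $n$, the truncation of $f_N$ is a polynomial in finitely many traces, and its coefficients converge to those of the truncation of $F$. Under $\nu_*$ these traces converge to $Q_0$, in law and in all moments. Letting $N\to\infty$ and then $n\to\infty$ gives
$$\int|f_N-1|\,d\nu_*\to\int|F-1|\,dQ_0 .$$
The same argument gives $\int\phi f_N\,d\nu_*\to\int\phi F\,dQ_0$ for every bounded continuous function $\phi$ of finitely many traces. ∎

## Appendix F. Proofs for Sec. 5

### F.1 The lowest Fourier coefficients

Let $\chi_\pm=\frac12(p_1^2\pm p_2)$ be the characters of the symmetric and exterior squares. Their degrees are $d_\pm=N(N\pm1)/2$. By Lemma 4,
$$\frac{\mathbb E\chi_\pm(e^{itH})}{d_\pm}=\begin{cases}m(t)^2+o(1),&t\text{ not resonant},\\ \pm(m(2t)+o(1))/N,&t\text{ resonant}.\end{cases}$$
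Therefore
$$\mathbb E\chi_\pm(g_k)=(\pm1)^r\big(\theta/2+o(1)\big)N^{2-r}.\tag{9}$$

At a resonant time, $p_1$ and the adjoint character $|p_1|^2-1$ have bounded means. Hence
$$\mathbb E\operatorname{tr}g_k=O(N^{1-r}),\qquad \mathbb E|\operatorname{tr}g_k|^2-1=O(N^{2-2r}).\tag{10}$$
These characters and their complex conjugates are all the characters with $|\lambda|\in\{1,2\}$.

Conditioning on flatness changes the means by an exponentially small amount, so (9) and (10) also hold under $\tilde\nu_N$. Write $\tilde a_\lambda=\int\chi_\lambda\,d\tilde\nu_N$. Thm. 9 gives, for every $\lambda$,
$$|\tilde a_\lambda|\le d_\lambda^{\,1-r/2}\,\omega(\lambda)^{r/2}.\tag{11}$$

### F.2 Proof of Thm. 11

**Part 1.** If $r=0$, then $\mathbb E\operatorname{tr}g_k\sim N\prod_jm(t_j)$. If $r=1$, then (9) and $p_2=\chi_+-\chi_-$ give $\mathbb E\operatorname{tr}g_k^2\sim\theta N$. In either case the mean has order $N$ and, by Lemma 4, the variance is bounded. Under $\nu_*$ both statistics have bounded second moments. Chebyshev's inequality shows that the distance tends to $1$.

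**Part 2.** For $k=2$, apply Thm. 10 with
$$x=x'=0,\qquad y=m(2t_1),\qquad y'=m(2t_2).$$
Its hypotheses hold by Lemmas 4 and 5.

For general $k$, each nonresonant step of duration $t$ multiplies a Fourier coefficient by a number of modulus at most $1$. By (1) and Lemma 4, this number tends to $m(t)^{|\lambda|}$. So (6) still holds, and (7) holds with $y$ replaced by $m(t)^2y$. The rest of Appendix E applies unchanged, with the $\theta$ of Sec. 5.1.

Under $Q$, the real and imaginary parts of $p_j\sqrt{2/j}$ are independent and centered, with variances $1+\theta^j$ and $1-\theta^j$. The limit is therefore $\Delta(\theta)$, which is positive because $\theta\ne0$.

A Gaussian integral gives
$$\|F\|_{L^2(Q_0)}^2=\prod_{j\ge1}(1-\theta^{2j})^{-1}.$$
Since $|\theta|\le0.046^2$, we obtain $\Delta(\theta)\le\frac12\|F-1\|_2<0.0011$.

For the estimate in Sec. 6, note that $\operatorname{Re}p_1^2$ is a unit vector in $L^2(Q_0)$, and its inner product with $F-1$ is $\theta$. The remainder $F-1-\theta\operatorname{Re}p_1^2$ thus has squared norm
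$$\prod_j(1-\theta^{2j})^{-1}-1-\theta^2\le4\theta^4 .$$
Since $\mathbb E_{Q_0}|\operatorname{Re}p_1^2|=2/\pi$, it follows that $\big|\Delta(\theta)-|\theta|/\pi\big|\le\theta^2$.

**Part 3.** By (11), Lemma 7 and the summability of $\omega$,
$$\sum_{|\lambda|\ge3}|\tilde a_\lambda|^2=O(N^{3(2-r)})=o(N^{2(2-r)}).$$
Combining this with (9) and (10), we find in $L^2(\nu_*)$
$$\frac{d\tilde\nu_N}{d\nu_*}-1=\theta N^{2-r}\operatorname{Re}\big(\chi_++(-1)^r\chi_-\big)+o(N^{2-r}).$$

The real part is $\operatorname{Re}p_2$ for odd $r$, and $\operatorname{Re}p_1^2$ for even $r$. By Sec. 2.2, its $L^1(\nu_*)$ norm tends to $\sqrt{2/\pi}$ and $2/\pi$ respectively. Dividing by two gives the claim for $\tilde\nu_N$. Since $\|\tilde\nu_N-\nu_N\|_{\rm TV}=O(e^{-cN})$, it holds for $\nu_N$ as well. ∎

### F.3 Proof of Cor. 12

Since $|\chi_\lambda|\le d_\lambda$,
$$\Big\|\frac{d\tilde\nu_N}{d\nu_*}-1\Big\|_\infty\le\sum_{|\lambda|\ge1}d_\lambda|\tilde a_\lambda| .$$
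By (10), the terms with $|\lambda|=1$ contribute $O(N^{2-r})$. By (11) and Lemma 7, the others contribute at most
$$(cN^2)^{2-r/2}\sum_\lambda\omega(\lambda)^{r/2}=O(N^{4-r}).$$

Finally, suppose that the density lies between $1-\epsilon$ and $1+\epsilon$. Integrate it against the completely positive maps $Y\mapsto g^{\otimes T}Y(g^*)^{\otimes T}$. The result lies between $1-\epsilon$ and $1+\epsilon$ times the Haar average in the completely positive order. This is the definition of a $T$-design with relative error $\epsilon$. ∎
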